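\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathcal I}
\newcommand\DD{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\vl{\underline v}
\newcommand\dl{\underline{\dim}_{\rm loc}}
\newcommand\du{\overline{\dim}_{\rm loc}}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Random weak Gibbs measures without contraction]{Multifractal analysis of random weak Gibbs measures without a contraction hypothesis}
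\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random $C^1$ interval maps coded by a mixing random subshift of finite type, with no expansion assumption. The maps may have neutral or attracting orbits, and the cylinders need not shrink to points. For weak Gibbs measures we prove the multifractal formalism, compute the Hausdorff and packing dimensions of the sets of divergence points, and obtain $0$-$\infty$ laws. The only condition on the potential, besides continuity and integrability, is that its equilibrium states have positive Lyapunov exponent. This is automatic under contraction in the mean, and it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a compactly supported probability measure on $\R$. Its $L^q$-spectrum is
\begin{equation}\label{tau}
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B_i)^q}{\log r},
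\end{equation}
where $\{B_i\}$ runs over the $r$-packings of the support, that is, the families of disjoint closed balls of radius $r$ centered in it. Let $E(\mu,d)$ be the set of points of the support at which $\log\mu(B(x,r))/\log r$ tends to $d$. The multifractal formalism is the identity
$$
\dim_HE(\mu,d)=\tau_\mu^*(d):=\inf_{q\in\R}\{qd-\tau_\mu(q)\},
$$
with the convention $\dim\emptyset=-\infty$.

For uniformly expanding conformal maps this identity is classical, also for potentials that are merely continuous \cite{FFW,Kes}. For random maps it was established for H\"older potentials in \cite{Kifer95,MSU}, and conditional Birkhoff averages were treated in \cite{FS}. Yuan \cite{Yuan} proved it for random weak Gibbs measures of $C^1$ interval maps coded by a random subshift. He also described the divergence points and obtained $0$-$\infty$ laws. His results assume contraction in the mean: the logarithm of the largest derivative of the inverse branches has negative expectation. This excludes random intermittent maps, and also such simple systems as a random covering of the circle with an attracting fixed point.

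We remove this hypothesis. The branches are arbitrary $C^1$ diffeomorphisms with integrable logarithmic derivative. We ask only that no equilibrium state of the potential have zero Lyapunov exponent. For the measure of maximal entropy, for instance, this always holds.

Two difficulties appear. First, a nested sequence of cylinders may converge to an interval. The length of a cylinder is then not comparable to a derivative, even up to subexponential factors. We deal with this by enlarging the symbolic space and showing that each invariant measure of the enlarged system is still represented by words of small distortion. Second, the generation of a cylinder is no longer comparable to the logarithm of its length. We therefore estimate packings by stopping along orbits, according to the derivative.

Section~\ref{S2} contains the setting, Theorems~\ref{main} and~\ref{gauge}, and examples showing that their restrictions are needed. Section~\ref{S3} constructs the words of small distortion and derives the basic estimates for weak Gibbs measures. The theorems are proved in Section~\ref{S4}.

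\section{Setting and main results}\label{S2}

\subsection{Random subshift}
Let $(\Omega,\mathcal F,\PP)$ be a Lebesgue probability space and $\sigma$ an invertible ergodic transformation preserving $\PP$. A general ergodic base reduces to this case by taking the natural extension of the factor generated by the data below.

Let $l$ be a random positive integer with $\int\log l\dd\PP<\infty$ and $\PP(l\ge2)>0$. Let $A(\omega)$ be a random $l(\omega)\times l(\sigma\omega)$ matrix of zeros and ones, with no zero row or column. We write $\Sigma_\omega$ for the set of sequences $\vl=v_0v_1\cdots$ such that $1\le v_k\le l(\sigma^k\omega)$ and $A_{v_k,v_{k+1}}(\sigma^k\omega)=1$ for all $k$. The prefix of length $n$ of $\vl$ is $\vl|_n$, and $\Sigma_{\omega,n}$ is the set of these prefixes. We call $v_k$ a letter at time $k$. We assume mixing: almost surely, $A(\omega)\cdots A(\sigma^{M-1}\omega)$ is positive for some $M=M(\omega)$.

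A product of these matrices that contains a positive subproduct is positive. Choose $M_0$ with $\PP(l\ge2,\ M\le M_0)>0$. Letters can be prescribed freely at visits to this set that are at least $M_0$ apart. Hence every word has uncountably many continuations, and $\#\Sigma_{\omega,n}$ grows exponentially.

\subsection{The random attractor}
For $1\le s\le l(\omega)$ let $g^s_\omega$ be a $C^1$ diffeomorphism from $[0,1]$ onto an interval $U^s_\omega\subset[0,1]$, depending measurably on $\omega$. The intervals $U^s_\omega$ have disjoint interiors and may touch. For $v\in\Sigma_{\omega,n}$ put
$$
g^v_\omega=g^{v_0}_\omega\circ\cdots\circ g^{v_{n-1}}_{\sigma^{n-1}\omega},\qquad U^v_\omega=g^v_\omega([0,1]),\qquad T^v_\omega=(g^v_\omega)^{-1}.
$$
Let $\psi(\omega,s,x)=-\log|(T^s_\omega)'(x)|$ for $x\in U^s_\omega$. Our only assumption on the maps is
$$
\int\|\psi(\omega)\|_\infty\dd\PP<\infty .
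$$
The additional hypothesis of \cite{Yuan}, which we do \emph{not} make, is
\begin{equation}\label{cm}
\int\sup_{s,x}\psi(\omega,s,x)\dd\PP(\omega)<0 .
\end{equation}

The intervals $J_\omega(\vl)=\bigcap_nU_\omega^{\vl|_n}$ have disjoint interiors, so all but countably many are single points. Define
$$
Y_\omega=\overline{\{(\vl,x):J_\omega(\vl)=\{x\}\}}\subset\Sigma_\omega\times[0,1],\qquad \pi(\vl,x)=x,\qquad X_\omega=\pi(Y_\omega).
$$
If all the $J_\omega(\vl)$ are points, as happens under \eqref{cm}, then $Y_\omega$ is a copy of $\Sigma_\omega$ and $X_\omega$ is the usual attractor. In general a sequence is replaced by one or both of the endpoints of $J_\omega(\vl)$. This is a version of the familiar doubling of points for interval maps.

The bundle $Y=\{(\omega,z):z\in Y_\omega\}$ is measurable, by the measurable projection theorem. On it we define
$$
F(\omega,\vl,x)=(\sigma\omega,\,v_1v_2\cdots,\,T^{v_0}_\omega x),\qquad \Psi(\omega,\vl,x)=\psi(\omega,v_0,x).
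$$
We often omit $\omega$. For $v\in\Sigma_{\omega,n}$, the cylinder $[v]$ is the set of $(\vl,x)\in Y_\omega$ with $\vl|_n=v$. It is nonempty, open and closed. A point $(\underline w,y)\in Y_{\sigma^n\omega}$ has exactly one $F^n$-preimage in $[v]$ if $v\underline w\in\Sigma_\omega$, namely $(v\underline w,g^v_\omega y)$, and none otherwise.

\subsection{Entropy, pressure and weak Gibbs measures}
Let $\mathbb L^1$ be the space of measurable functions $f$ on $Y$ that are continuous on each $Y_\omega$ and satisfy $\int\|f(\omega)\|_\infty\dd\PP<\infty$. It contains $\Psi$ and the potentials of \cite{Yuan}. Write $S_nf=\sum_{i<n}f\circ F^i$. By Kingman's theorem, the pressure
$$
P(f)=\lim_{n\to\infty}\frac1n\log Z_n(f),\qquad Z_n(f)=\sum_{v\in\Sigma_{\omega,n}}\max_{[v]}e^{S_nf},
$$
exists almost surely and in $L^1$, and is constant. For a probability measure $\rho=\rho_\omega\dd\PP$ on $Y$, set
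$$
H_n(\rho)=-\int\sum_{v\in\Sigma_{\omega,n}}\rho_\omega[v]\log\rho_\omega[v]\dd\PP .
$$
Let $\II$ be the set of such measures that are $F$-invariant. The relative entropy of $\rho\in\II$ is $h_\rho=\lim H_n(\rho)/n=\inf H_n(\rho)/n$.

Fix $\Phi\in\mathbb L^1$. We subtract a constant so that $P(\Phi)=0$, and put
$$
\chi_\rho=-\int\Psi\dd\rho,\qquad \xi_\rho=-\int\Phi\dd\rho\qquad(\rho\in\II).
$$
Thus $\chi_\rho$ is the Lyapunov exponent. We shall see in Section~\ref{S3} that
\begin{equation}\label{ruelle}
0\le h_\rho\le\min(\chi_\rho,\xi_\rho).
\end{equation}
The equilibrium states of $\Phi$ are the measures with $h_\rho=\xi_\rho$.

\begin{definition}
The system is \emph{hyperbolic} if $\chi_\rho>0$ for all $\rho\in\II$. The potential $\Phi$ is \emph{nondegenerate} if $\chi_\rho>0$ for all its equilibrium states. By \eqref{ruelle}, this means that no $\rho\in\II$ has $\chi_\rho=\xi_\rho=0$.
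\end{definition}

Condition \eqref{cm} implies hyperbolicity, and for a hyperbolic system every potential is nondegenerate.

Define $\LL^n_\omega:C(Y_\omega)\to C(Y_{\sigma^n\omega})$ by $\LL^n_\omega u(z')=\sum_{F^nz=z'}e^{S_n\Phi(z)}u(z)$. A probability measure $\widetilde\mu$ on $Y_\omega$ is a \emph{weak Gibbs measure} for $\Phi$ if, for every $n$, we have $\widetilde\mu=(\LL^n_\omega)^*\nu_n$ for some finite positive measure $\nu_n$. We use the same name for its projection $\mu=\pi_*\widetilde\mu$. Such measures exist, because the conditions for $n=1,2,\dots$ define a decreasing sequence of nonempty compact sets. The eigenmeasures used in \cite{Yuan} are examples. No measurable dependence on $\omega$ is required.

\subsection{Multifractal analysis of the weak Gibbs measures}
Let $\overline\tau_\mu$ be defined by \eqref{tau} with an upper limit. Let $\dl(\mu,x)$ and $\du(\mu,x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$. For $d\le d'\le\infty$ we consider the following subsets of the support:
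$$
\underline E(\mu,d)=\{\dl=d\},\quad \overline E(\mu,d)=\{\du=d\},\quad E(\mu,d,d')=\underline E(\mu,d)\cap\overline E(\mu,d').
$$
Put
$$
T(q)=\inf\Big\{\frac{q\xi_\rho-h_\rho}{\chi_\rho}:\rho\in\II,\ \chi_\rho>0\Big\},\qquad t_0=-T(0),\qquad \DD=\{d\in\R:T^*(d)\ge0\}.
$$
For a nondegenerate potential, $T(q)=\sup\{t:P(q\Phi-t\Psi)\le0\}$ and $t_0=\sup T^*$. If the system is hyperbolic, $\DD$ is a compact interval. Otherwise $\DD$ is a half-line on which $T^*$ is nondecreasing, and $T(q)=-\infty$ for $q<0$. These facts are proved in Lemma~\ref{dual}.

\begin{theorem}\label{main}
Suppose that $\Phi$ is nondegenerate. For $\PP$-a.e.\ $\omega$, every weak Gibbs measure $\mu$ on $X_\omega$ has the following properties.
\begin{enumerate}
\item $\tau_\mu(q)=\overline\tau_\mu(q)=T(q)$ for all $q\ne0$. If the system is hyperbolic, this also holds for $q=0$.
\item The multifractal formalism holds at every $d\in\R$, and
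$$
\dim_HE(\mu,d)=\tau_\mu^*(d)=T^*(d)=\max\Big\{\frac{h_\rho}{\chi_\rho}:\rho\in\II,\ \xi_\rho=d\chi_\rho\Big\},
$$
where $\max\emptyset=-\infty$.
\item For all $d\le d'$ in $\DD$,
$$
\dim_HE(\mu,d,d')=\min\{T^*(d),T^*(d')\},\qquad \dim_PE(\mu,d,d')=\max_{[d,d']}T^*.
$$
\item For all $d\in\DD$, $\dim_H\underline E(\mu,d)=\dim_H\overline E(\mu,d)=T^*(d)$, and
$$
\dim_P\overline E(\mu,d)=\sup_{\beta\le d}T^*(\beta),\qquad
\dim_P\big(\underline E(\mu,d)\setminus\overline E(\mu,\infty)\big)=\sup_{\beta\ge d}T^*(\beta).
$$
\item If the system is hyperbolic, then $\overline E(\mu,\infty)=\emptyset$. Otherwise, $\dim_HE(\mu,d,\infty)=T^*(d)$ for all $d\in\DD$, and $\dim_HE(\mu,\infty)=\dim_HX_\omega\ge t_0$.
\end{enumerate}
\end{theorem}

A gauge is a nondecreasing function $\zeta:[0,\infty)\to[0,\infty)$ with $\zeta(0)=0$. Let $\mathcal H^\zeta$ and $\mathcal P^\zeta$ be its Hausdorff and packing measures \cite{Mattila}. Let $\underline\zeta$ and $\overline\zeta$ be the lower and upper limits of $\log\zeta(r)/\log r$ as $r\to0$.

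\begin{theorem}\label{gauge}
For $\omega$ and $\mu$ as in Theorem~\ref{main}, let $d\le d'$ be in $\DD$. Write $E=E(\mu,d,d')$, $s_H=\dim_HE$ and $s_P=\dim_PE$. For every gauge $\zeta$,
$$
\mathcal H^\zeta(E)=\begin{cases}0&\text{if }\overline\zeta>s_P\text{ or }\underline\zeta>s_H,\\ \infty&\text{if }\overline\zeta\le s_H<t_0,\end{cases}
\qquad
\mathcal P^\zeta(E)=\begin{cases}0&\text{if }\underline\zeta>s_P,\\ \infty&\text{if }\underline\zeta\le s_P<t_0.\end{cases}
$$
In particular, if $d\in\DD$ and $T^*(d)<t_0$, both measures of $E(\mu,d)$ are determined for every gauge.
\end{theorem}

We now compare these statements with earlier work. Under \eqref{cm}, Theorem~\ref{main} and the case $d=d'$ of Theorem~\ref{gauge} are the two main theorems of \cite{Yuan}. The $0$-$\infty$ laws there extend those of \cite{MWW}. The H\"older theory of \cite{MSU} also assumes expansion in the mean.

Outside the hyperbolic setting, the closest result is that of Jordan and Rams \cite{JR}, which builds on \cite{GR,JJOP}. They compute $\dim_HE(\mu,d)$, including the value $d=\infty$, for a single $C^1$ Markov map and a strictly negative potential. Their map has derivative of modulus at least $1$, with equality at no more than countably many points. Its cylinders shrink, and its neutral ergodic measures sit on periodic orbits. Here the maps are random, none of these properties is assumed, and we also obtain the $L^q$-spectrum, the divergence sets and the gauge laws. Equilibrium states of non-uniformly expanding random maps are constructed in \cite{AFGV,SSV}, and entropy spectra of random Birkhoff averages are studied in \cite{Nan}.

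Our lower bounds use Moran sets obtained by concatenating typical words, a method found in \cite{FFW,FS,Yuan} among others. As in \cite{Yuan}, infinite measure is obtained by approaching $d$ slowly through levels of larger dimension.

\begin{remark}
The restrictions $s_H<t_0$ and $s_P<t_0$ are needed, as Lebesgue measure for the doubling map shows. We do not determine $\dim_PE(\mu,d,\infty)$. For $d<d'$ we do not determine $\mathcal H^\zeta(E)$ when $\underline\zeta\le s_H<\overline\zeta\le s_P$.
\end{remark}

\subsection{Examples}
We have $P(0)>0$, and $0=P(\Phi)\ge P(0)+\int\min\Phi(\omega)\dd\PP$. So all the $\xi_\rho$ are positive as soon as
$$
\int\big(\max\Phi(\omega)-\min\Phi(\omega)\big)\dd\PP<P(0).
$$
Such potentials, and in particular the constant one, are nondegenerate whatever the maps are.

\begin{example}
Let $b$ be a random variable with $0\le b\le b_0<2$, and consider the maps
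$$
x\longmapsto 2x-\frac{b(\omega)}{2\pi}\sin2\pi x\pmod1 .
$$
Condition \eqref{cm} reads $\int\log(2-b)\dd\PP>0$. If this integral is zero, the fixed point $0$ is neutral on average. If it is negative, $0$ is a random sink and $J_\omega(111\cdots)$ is an interval of positive length. In all three cases the theorems apply to the measure of maximal entropy, and to every potential of mean oscillation less than $\log2$.
\end{example}

\begin{example}[Hyperbolicity is the exact condition for all potentials]
Suppose the system is not hyperbolic, and take $\Phi=2\Psi$. By \eqref{ruelle} and Lemma~\ref{vp}, $P(\Phi)=0$ and $T(1)\ge1$. But $\tau_\mu(1)=0$ for every measure. Hence the conclusions of Theorem~\ref{main} hold for all potentials if and only if the system is hyperbolic.
\end{example}

\begin{example}[The formalism can fail for a degenerate potential]
Take the full shift on two letters, the Farey branches $g^1(x)=x/(1+x)$ and $g^2(x)=1/(1+x)$, and $\Phi=2\Psi$. Give each sequence $v111\cdots$ a mass proportional to $|(g^v)'(0)|^2$. This measure is fixed by the adjoint transfer operator. Its projection $\mu$ is carried by the rationals, and gives a reduced fraction of denominator $k$ a mass comparable to $k^{-4}$.

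Suppose $x\in E(\mu,d)$ with $0<d<d_1<1$. The fractions of denominator larger than $Q$ have total mass $O(Q^{-2})$. So for small $r$, the ball $B(x,r)$ contains a fraction of denominator $O(r^{-d_1/2})$. The fractions obtained for $r$ and $r/2$ are within $2r$ of each other, hence equal. Then $x$ is an atom, which contradicts $d>0$. Thus $E(\mu,d)=\emptyset$ for $0<d<1$.

On the other hand, one atom gives $\tau_\mu(q)\le0$ for $q\ge0$. The fractions of denominator at most $r^{-1/2}/2$ give $\tau_\mu(q)\le2q-1$ for $q\ge0$. Full support gives $\tau_\mu(q)\le q-1$ for $q<0$. Therefore $\tau_\mu^*(d)\ge d/2>0$ for $0<d<1$.
\end{example}

\begin{example}[The value $q=0$ is exceptional]
For $y\ge1$ let $G(y)=y+1-\sin(2\pi y)/(20\sqrt y)$. Take the full shift with $\Phi=-\log2$ and
$$
g^1(x)=1/G(1/x),\quad g^1(0)=0,\qquad g^2(x)=1-\beta x,\quad 0<\beta\le1/9 .
$$
With $y=1/x$ we have $(g^1)'(x)=G'(y)y^2/G(y)^2$. This is positive, is at most $G'(y)$, and tends to $1$ as $x\to0$. So $g^1$ is a $C^1$ diffeomorphism. For each integer $k\ge1$, $G(k)=k+1$ and $G'(y)\le1-1/(5\sqrt y)$ on $[k,k+1/8]$. It follows that
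$$
u_n:=\sup|((g^1)^n\circ g^2)'|\le C\beta e^{-c\sqrt n}
$$
with absolute constants $C,c>0$. For small $\beta$ we get $\sum_{n\ge0}u_n^{1/4}<1$. Covering by compositions of the maps $(g^1)^n\circ g^2$ misses only countably many points, so $t_0\le\dim_HX\le1/4$. But $X$ contains all the points $1/k$, so $\tau_\mu(0)\le-1/2<T(0)$.
\end{example}

\section{Words of small distortion and basic properties of weak Gibbs measures}\label{S3}

Nondegeneracy is used only in the last subsection. All the terms $o(\cdot)$ may depend on $\omega$, but they are uniform in words, points, balls and weak Gibbs measures.

\subsection{Ergodic preliminaries}
Put $\kappa(\omega)=\|\psi(\omega)\|_\infty+\|\Phi(\omega)\|_\infty+\log l(\omega)$. Give $Y_\omega$ the metric $\max(e^{-k},|x-x'|)$, where $k$ is the length of the common prefix. Let $\var(\omega,\delta)$ be the largest of the moduli of continuity at scale $\delta$ of the functions $\Phi(\omega,\cdot)$, $\psi(\omega,s,\cdot)$ and $\log|(g^s_\omega)'|$, $1\le s\le l(\omega)$. It is at most $2\kappa(\omega)$ and tends to $0$ with $\delta$. Birkhoff's theorem gives the following facts almost surely.

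\begin{itemize}
\item[(E1)] $\sum_{m\le i<m'}\kappa(\sigma^i\omega)=(m'-m)\int\kappa\dd\PP+o(n)$, uniformly in $0\le m\le m'\le n$. So $o(n)$ consecutive steps before time $O(n)$ change our Birkhoff sums by $o(n)$.
\item[(E2)] For a given set of positive probability, the gaps between its visits up to time $n$ are $o(n)$. In particular, there are integers $p_n=o(n)$ such that any letter at a time $m\le n$ can be joined to any letter at any time $m'\ge m+p_n$.
\item[(E3)] If $\delta_k\to0$, then $\sum_{i<n}\var(\sigma^i\omega,\delta_n)$ and $\sum_{i<n}\var(\sigma^i\omega,\delta_{n-i})$ are $o(n)$.
\end{itemize}

We quote three standard results; see \cite[Lemma 2.1]{Kifer01} for the first and \cite{Bog,KL} for the others. The probability measures on $Y$ with marginal $\PP$ form a compact set for the weak topology defined by $\mathbb L^1$, and $F$ acts continuously on it. For ergodic $\rho\in\II$ we have $-\frac1n\log\rho_\omega[\vl|_n]\to h_\rho$ almost everywhere (the relative Shannon--McMillan--Breiman theorem). Finally, $h_\rho$ is the average of the entropies of the ergodic components of $\rho$, almost all of which belong to $\II$.

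\begin{lemma}\label{vp}
The entropy is concave and upper semicontinuous on $\II$. For $f\in\mathbb L^1$ we have $P(f)=\max_{\rho\in\II}\{h_\rho+\int f\dd\rho\}$, and almost surely
\begin{equation}\label{maxS}
\limsup_{n\to\infty}\frac1n\max_{Y_\omega}S_nf\le\max_{\rho\in\II}\int f\dd\rho .
\end{equation}
\end{lemma}

\begin{proof}
This is the relativized variational principle \cite{Bog,Kifer01}. Since cylinders need not separate the points of $Y_\omega$, we check that Misiurewicz's argument \cite{Mis} applies.

The number $H_k(\rho)$ is the infimum of $-\int\log p(\omega,\vl|_k)\dd\rho$ over the measurable probability vectors $p(\omega,\cdot)$ on $\Sigma_{\omega,k}$ with $\log p\in\mathbb L^1$. So $H_k$, and hence the entropy, is concave and upper semicontinuous. Jensen's inequality gives $h_\rho+\int f\dd\rho\le P(f)$.

Conversely, choose measurably a point of each $[v]$, $v\in\Sigma_{\omega,n}$, at which $S_nf$ is maximal, and give it the mass $e^{S_nf}/Z_n(f)$. The resulting measure $\nu^n$ satisfies $\int\log Z_n(f)\dd\PP=H_n(\nu^n)+\int S_nf\dd\nu^n$. Put $\rho^n=\frac1n\sum_{i<n}F^i_*\nu^n$. Cut $\{0,\dots,n-1\}$ into blocks of length $k$ in each of the $k$ possible ways. Subadditivity and concavity give
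$$
kH_n(\nu^n)\le nH_k(\rho^n)+2k^2\int\log l\dd\PP .
$$
So a cluster point $\rho$ of $(\rho^n)$ is invariant and satisfies $P(f)\le H_k(\rho)/k+\int f\dd\rho$ for all $k$.

For \eqref{maxS}, use $s\max S_nf\le\log Z_n(sf)$ and $h_\rho\le\int\log l\dd\PP$, and let $s\to\infty$.
\end{proof}

By approximation with rational parameters, we may assume that $\frac1n\log Z_n(q\Phi-t\Psi)$ converges to the pressure for all $(q,t)$ on one set of full probability.

\subsection{Words of small distortion}
Given real numbers $\chi,\xi$, define for $w\in\Sigma_{\omega,n}$
$$
\err(w)=\max_{[0,1]}\big|\log|(g^w_\omega)'|+n\chi\big|+\max_{[w]}|S_n\Phi+n\xi| .
$$
The first maximum is over the whole interval, so $\err$ is subadditive under concatenation.

\begin{lemma}\label{erg}
Let $\rho\in\II$ be ergodic, and take $(\chi,\xi)=(\chi_\rho,\xi_\rho)$. Almost surely there are nonempty sets $W_n(\omega)\subset\Sigma_{\omega,n}$ with $\log\#W_n\ge nh_\rho-o(n)$ and $\max_{W_n}\err=o(n)$.
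\end{lemma}

\begin{proof}
Write $z=(\vl,x)$. Since $J_\omega(\vl)=g^{v_0}_\omega J_{\sigma\omega}(v_1v_2\cdots)$, ergodicity leaves two cases.

\emph{Case 1: $J_\omega(\vl)$ is a point for $\rho$-a.e.\ $(\omega,z)$.} Put $V_k(\omega,z)=U^{\vl|_k}_\omega$. For each $n$ let $j=n$ and $w=\vl|_n$.

\emph{Case 2: $J=J_\omega(\vl)$ has positive length for $\rho$-a.e.\ $(\omega,z)$.} The point $z$ is a limit of points $(\vl',x')$ with $J_\omega(\vl')=\{x'\}$. For each of them $\vl'\ne\vl$, so a long prefix $u$ of $\vl'$ has $U^u_\omega$ disjoint from the interior of $J$. Hence $x$ is an endpoint of $J$. Let $V_k(\omega,z)$ be the component of $U^{\vl|_k}_\omega\setminus\operatorname{int}J$ that contains $x$. Taking $(\vl',x')$ close to $z$ gives a word $u$ such that
\begin{equation}\label{side}
u_0=v_0\qquad\text{and}\qquad U^u_\omega\subset V_1(\omega,z).
\end{equation}
Choose $L$ so that, on a set of positive $\rho$-measure, some word of length $L$ satisfies \eqref{side}. For large $n$, let $j$ be the last visit of $(\omega,z)$ to this set before time $n-L$. Almost surely $n-j=o(n)$. Extend the word given by \eqref{side} at $F^j(\omega,z)$ to a word $u$ of length $n-j$, and put $w=\vl|_j\,u$.

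In both cases $|V_k|\to0$ and $V_{k+1}(\omega,z)=g^{v_0}_\omega V_k(F(\omega,z))$. Therefore
$$
U^{w_i\cdots w_{n-1}}_{\sigma^i\omega}\subset V_{j-i}(F^i(\omega,z))\qquad(0\le i<j).
$$
The functions $\phi_k(\omega,z)=\var\big(\omega,\max(e^{-k},|V_k(\omega,z)|)\big)$ tend to $0$ and are dominated by $2\kappa$. Maker's ergodic theorem \cite{Maker} gives $\sum_{i<j}\phi_{j-i}(F^i(\omega,z))=o(n)$ almost everywhere. This sum bounds the change in the first $j$ terms when we replace $S_n\Psi(z)$ by $\log|(g^w_\omega)'(y)|$ with $y\in[0,1]$, or $S_n\Phi(z)$ by $S_n\Phi(z')$ with $z'\in[w]$. The other terms contribute $o(n)$ by (E1). Birkhoff's theorem now gives $\err(w)=o(n)$.

In Case 1, apply Egorov's theorem to $\rho_\omega$. There is a set of measure at least $1/2$ on which this estimate and the Shannon--McMillan--Breiman theorem hold uniformly. Take for $W_n$ the prefixes of its points. In Case 2, $\rho_\omega$ is carried by a countable set, so $h_\rho=0$ and a single word suffices.
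\end{proof}

An \emph{$(m,n)$-bridge} is a word of $\Sigma_{\sigma^m\omega,n-m}$ that begins with the letter $1$ and can be followed by the letter $1$. Consecutive bridges can be concatenated freely.

\begin{proposition}\label{bridges}
Almost surely, for every $\eps\in(0,1)$ there is $N(\eps)$ with the following property. For all $\rho\in\II$, $n\ge N(\eps)$ and $0\le m\le(1-\eps)n$, there is a set $W$ of $(m,n)$-bridges such that, with $(\chi,\xi)=(\chi_\rho,\xi_\rho)$,
\begin{equation}\label{W}
\#W\ge\max\big(3,e^{(n-m)h_\rho-\eps n}\big)\qquad\text{and}\qquad\max_W\err\le\eps n .
\end{equation}
\end{proposition}

\begin{proof}
Given $\omega$, call a triple $(\chi,\xi,h)$ \emph{attainable} if the conclusion holds for this triple, for every $\eps$, with $N$ allowed to depend on the triple.

Let $\rho$ be ergodic. By Egorov's theorem, the estimates of Lemma~\ref{erg} are uniform on a set $G$ of positive probability. Enlarge $p=p_n=o(n)$ in (E2) so that every time interval $[i,i+p]$ with $i\le n$ contains a visit to $G$ and a visit to $\{l\ge2\}$. There are at least four $(m,m+5p)$-bridges, because we can prescribe the letters at two visits to $\{l\ge2\}$, one in $[m+p,m+2p]$ and one in $[m+3p,m+4p]$. Choose $m_1\in[m+6p,m+7p]$ with $\sigma^{m_1}\omega\in G$. Take any of these short bridges, join it to any word of $W_{n-p-m_1}(\sigma^{m_1}\omega)$, and join that word to the letter $1$ at time $n$. Only $o(n)$ letters have been added, in two blocks. By (E1), these bridges satisfy \eqref{W} for large $n$. So the triple $(\chi_\rho,\xi_\rho,h_\rho)$ is almost surely attainable.

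The set of attainable triples is clearly closed. It is also convex: to attain the combination of two triples with weights $\theta$ and $1-\theta$, split $[m,n]$ at $m+\lfloor\theta(n-m)\rfloor$ and concatenate bridges for the two triples, chosen with a tolerance much smaller than $\eps\theta(1-\theta)$.

Apply the first step to countably many ergodic measures whose triples are dense among the ergodic triples. By ergodic decomposition, almost surely the triples of all $\rho\in\II$ are attainable. They form a bounded subset of $\R^3$, so a finite net gives an $N(\eps)$ that does not depend on $\rho$.
\end{proof}

For $m=0$ the intervals $U^w_\omega$, $w\in W$, have disjoint interiors and length at least $e^{-n\chi_\rho-\eps n}$. Hence $h_\rho\le\chi_\rho$. Lemma~\ref{vp} gives $h_\rho\le\xi_\rho$, and \eqref{ruelle} is proved.

\subsection{Properties of weak Gibbs measures}

\begin{proposition}\label{gibbs}
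Almost surely, for every weak Gibbs measure $\widetilde\mu$, every $v\in\Sigma_{\omega,n}$ and every Borel set $E\subset[v]$,
$$
\widetilde\mu(E)\le e^{o(n)}\sup_Ee^{S_n\Phi}\qquad\text{and}\qquad\widetilde\mu[v]\ge e^{-o(n)}\min_{[v]}e^{S_n\Phi}.
$$
In particular the support of $\mu$ is $X_\omega$.
\end{proposition}

\begin{proof}
We have $\LL^n_\omega1\le Z_n(\Phi)=e^{o(n)}$. For the reverse inequality, take the $(0,n-p_n)$-bridges that Proposition~\ref{bridges} provides for an equilibrium state. They can be joined to any point of $Y_{\sigma^n\omega}$. Since $h_\rho=\xi_\rho$, we get $\LL^n_\omega1\ge e^{-o(n)}$ everywhere. As $\int\LL^n_\omega1\dd\nu_n=1$, the total mass of $\nu_n$ is $e^{o(n)}$.

The upper bound follows because a point has at most one preimage in $[v]$. For the lower bound use $\nu_{n+p_n}$: every point of $Y_{\sigma^{n+p_n}\omega}$ has a preimage in $[v]$, and (E1) controls the last $p_n$ terms. Finally, every open subset of $Y_\omega$ that is not empty contains a cylinder, by the definition of $Y_\omega$.
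\end{proof}

\subsection{The function $T$ and its Legendre transform}
From now on $\Phi$ is nondegenerate. By compactness,
\begin{equation}\label{gamma}
\gamma:=\min_{\rho\in\II}(\chi_\rho+\xi_\rho)>0 .
\end{equation}
So $\xi_\rho=d\chi_\rho$ forces $d\ge0$ and $\chi_\rho\ge\gamma/(1+d)$.

\begin{lemma}\label{dual}
For $d\in\R$ we have $T^*(d)=\max\{h_\rho/\chi_\rho:\xi_\rho=d\chi_\rho\}$. Moreover $T(q)=\inf_{d\in\DD}\{qd-T^*(d)\}=\sup\{t:P(q\Phi-t\Psi)\le0\}$, and $T$ is right-continuous at $0$. If the system is hyperbolic, $\DD$ is a compact interval and $T$ is finite. Otherwise $\DD$ is a half-line on which $T^*$ is nondecreasing, and $T(q)$ is finite exactly for $q\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{vp} the set $\mathcal R=\{(\chi_\rho,\xi_\rho,h):\rho\in\II,\ 0\le h\le h_\rho\}$ is compact and convex. It contains points with $\chi>0$, for instance those of equilibrium states. The image of $\mathcal R\cap\{\chi>0\}$ under the central projection $(\chi,\xi,h)\mapsto(\xi/\chi,h/\chi)$ is convex. It is closed by \eqref{gamma}. So the maximum in the statement defines an upper semicontinuous concave function $f$, with values in $[0,1]\cup\{-\infty\}$. By definition $T(q)=\inf_d\{qd-f(d)\}$, and Legendre duality gives $T^*=f$. The function $T$ is nondecreasing and upper semicontinuous, hence right-continuous.

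If the system is hyperbolic, $\xi_\rho/\chi_\rho$ is bounded. Otherwise some $\rho$ has $\chi_\rho=0<\xi_\rho$, and convex combinations with it give arbitrarily large ratios. A nonnegative concave function on a half-line is nondecreasing.

Finally, $P(q\Phi-t\Psi)\le0$ means that $t\chi_\rho\le q\xi_\rho-h_\rho$ for all $\rho$. For a measure with $\chi_\rho=0$ we have $h_\rho=0<\xi_\rho$, so this holds exactly when $q\ge0$. The formula with the pressure follows.
\end{proof}

\section{Multifractal analysis: proofs of Theorems~\ref{main} and~\ref{gauge}}\label{S4}

We fix a typical $\omega$ and a weak Gibbs measure $\widetilde\mu$. Only countably many null sets will be discarded, and they do not depend on $\widetilde\mu$. We write $R=-\log r$, and $o(1)$ refers to $r\to0$.

\subsection{Lower bound for $\tau_\mu$ and upper bounds for the dimensions}

\begin{proposition}\label{lower}
We have $\tau_\mu(q)\ge T(q)$ for $q>0$. If the system is hyperbolic, this holds for all $q$.
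\end{proposition}

\begin{proof}
Put $t=T(q)$. By Lemma~\ref{dual}, $Z_n(q\Phi-t\Psi)\le e^{o(n)}$. Fix $\eps\in(0,1)$ and an $r$-packing $\mathcal B$ of $X_\omega$.

\medskip\noindent{\bf Case $q>0$.}
Choose $\Gamma$ with $q(\gamma\Gamma-1)-1>t$ and $\Gamma>0$, and put $N=\lceil\Gamma R\rceil$. For $z=(\vl,x)\in Y_\omega$, let $n(z)$ be the least $n\le N$ with $S_n\Psi(z)\le-(1-\eps)R$. If there is none, let $n(z)=N$. By (E1),
\begin{equation}\label{stop}
S_j\Psi(z)\ge-(1-\eps)R-o(R)\qquad(0\le j\le n(z)).
\end{equation}
If $n(z)<N$, then moreover $S_{n(z)}\Psi(z)=-(1-\eps)R+o(R)$.

Let $n=n(z)$, $v=\vl|_n$ and $I=U^v_\omega\cap B(x,2r)$. We claim that for small $r$ and all $j\le n$,
\begin{equation}\label{dist}
|T_\omega^{\vl|_j}I|\le r^{\eps/2}\qquad\text{and}\qquad\log|(T_\omega^{\vl|_j})'|=-S_j\Psi(z)+o(R)\ \text{ on }I .
\end{equation}
Suppose the first inequality holds at all times before $j$. Then the error in the second formula is at most $\sum_{i<N}\var(\sigma^i\omega,r^{\eps/2})$, which is $o(R)$ by (E3). With \eqref{stop} this gives $|T^{\vl|_j}_\omega I|\le r^{\eps-o(1)}\le r^{\eps/2}$. The claim follows by induction.

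Since $T^v_\omega U^v_\omega=[0,1]$, \eqref{dist} shows that $I\ne U^v_\omega$. Hence $|U^v_\omega|>2r$. A ball of radius $r$ meets at most two intervals of this length with disjoint interiors. So for $B\in\mathcal B$ and each $n\le N$, the set $\{z:\pi z\in B,\ n(z)=n\}$ meets at most two cylinders of length $n$. By Proposition~\ref{gibbs} there is $z_B\in\pi^{-1}B$ such that, with $n_B=n(z_B)$,
\begin{equation}\label{witness}
\mu(B)\le r^{-o(1)}e^{S_{n_B}\Phi(z_B)} .
\end{equation}

Suppose $n_B=N$. By \eqref{maxS}, \eqref{gamma} and \eqref{stop}, $S_N\Phi(z_B)\le-\gamma N+R+o(R)$. There are $O(1/r)$ balls in all. So these balls contribute at most $r^{q(\gamma\Gamma-1)-1-o(1)}\le r^t$ to $\sum_{\mathcal B}\mu(B)^q$.

Now fix $n<N$ and $v\in\Sigma_{\omega,n}$, and consider the balls with $n_B=n$ and $z_B\in[v]$. All but at most two of them lie in $U^v_\omega$. By \eqref{dist}, those that do have images under $T^v_\omega$ of length $r^{\eps+o(1)}$. These images are disjoint subsets of $[0,1]$, so there are at most $r^{-\eps-o(1)}$ such balls. For each of them, \eqref{witness} gives
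$$
\mu(B)^q\le r^{(1-\eps)t-o(1)}\max_{[v]}e^{S_n(q\Phi-t\Psi)} .
$$
Summing over $v$ and $n$, we obtain $\sum_{\mathcal B}\mu(B)^q\le r^t+r^{(1-\eps)t-\eps-o(1)}$. Let $r\to0$ and then $\eps\to0$.

\medskip\noindent{\bf Case $q\le0$, hyperbolic system.}
Put $\gamma'=\min_\II\chi_\rho>0$ and $\Theta_i(\omega)=\max_{Y_\omega}S_i\Psi$. This sequence is subadditive, and $\lim\Theta_i/i\le-\gamma'$ by \eqref{maxS}. Kingman's theorem for $\sigma^{-1}$ gives the same limit for $\Theta_i(\sigma^{-i}\omega)/i$. Fix $\delta>0$ with $\int\var(\cdot,\delta)\dd\PP<\gamma'/2$. Then, almost surely,
$$
C(\omega)=\sup_{i\ge0}\Big\{\Theta_i(\sigma^{-i}\omega)+\sum_{j=1}^i\var(\sigma^{-j}\omega,\delta)+\frac{i\gamma'}2\Big\}<\infty .
$$
Choose $C_0\ge0$ with $\PP(C\le C_0)>0$. By the definition and compactness of $Y_\omega$, the following holds for all $L$ large enough, depending on $\omega$:
\begin{equation}\label{near}
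\text{for each }(\vl,x)\in Y_\omega\text{ there is }u\in\Sigma_{\omega,L}\text{ with }u_0=v_0,\ U^u_\omega\subset B(x,\delta e^{-C_0}/2).
\end{equation}
Fix $L$ so that the set $G$ on which $C\le C_0$ and \eqref{near} holds has positive probability.

For $B=B(x,r)\in\mathcal B$ choose $z=(\vl,x)\in Y_\omega$. Let $n$ be the first time such that $\sigma^n\omega\in G$ and $S_n\Psi(z)\le-(1+\eps)R$. By hyperbolicity, (E1) and (E2), we have $n=O(R)$ and $S_n\Psi(z)=-(1+\eps)R+o(R)$. Take $u$ from \eqref{near} at $F^nz$. Let $I_0$ be the convex hull of $U^u_{\sigma^n\omega}$ and $\pi F^nz$, and put $I_i=g^{v_{n-i}}_{\sigma^{n-i}\omega}I_{i-1}$ for $1\le i\le n$. If $I_0,\dots,I_{i-1}$ have length at most $\delta$, then
$$
\log|I_i|\le\log\delta-C_0+\Theta_i(\sigma^{n-i}\omega)+\sum_{j=1}^i\var(\sigma^{n-j}\omega,\delta)\le\log\delta-\frac{i\gamma'}2 .
$$
By induction this holds for all $i\le n$. Now (E3) gives $|I_n|\le e^{S_n\Psi(z)+o(R)}\le r$, and also $S_n\Phi=S_n\Phi(z)+o(R)$ on $[\vl|_n\,u]$. Since $x\in I_n$, we have $U_\omega^{\vl|_nu}\subset I_n\subset B$. Proposition~\ref{gibbs} then gives $\mu(B)\ge e^{S_n\Phi(z)-o(R)}$, and so
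$$
\mu(B)^q\le r^{(1+\eps)t-o(1)}\max_{[\vl|_n]}e^{S_n(q\Phi-t\Psi)} .
$$
Disjoint balls give different words $\vl|_n\,u$, and by (E1) there are $e^{o(R)}$ choices for $u$. Hence $\sum_{\mathcal B}\mu(B)^q\le r^{(1+\eps)t-o(1)}$. Let $r\to0$ and then $\eps\to0$.
\end{proof}

We use the standard covering bounds, valid for any compactly supported measure (see \cite{Olsen} and \cite[Proposition 1.3]{Barral}):
\begin{align*}
\dim_H\{\dl\le d\},\ \dim_P\{\du\le d\}&\le qd-\tau_\mu(q)\qquad(q>0),\\
\dim_H\{\du\ge d\},\ \dim_P\{\dl\ge d\}&\le qd-\tau_\mu(q)\qquad(q<0).
\end{align*}
A negative bound means that the set is empty. They follow from the fact that an $r$-packing has at most $r^{\tau_\mu(q)-qd-2\eps}$ balls with $\mu(B)^q\ge r^{qd+\eps}$, for small $r$.

Combine these bounds with Proposition~\ref{lower} and Lemma~\ref{dual}. For every $d\in\R$, the sets $\underline E(\mu,d)$ and $\overline E(\mu,d)$ have Hausdorff dimension at most $\inf_{q\ne0}\{qd-T(q)\}=T^*(d)$. In the hyperbolic case $\overline E(\mu,\infty)=\emptyset$. For $d\in\DD$, Legendre duality gives
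\begin{equation}\label{packup}
\dim_P\{\du\le d\}\le\sup_{\beta\le d}T^*(\beta),\qquad
\dim_P\{d\le\dl\le\du<\infty\}\le\sup_{\beta\ge d}T^*(\beta).
\end{equation}
In the non-hyperbolic case the second inequality follows from the first, because its right side equals $t_0$. Since $T^*$ is concave, \eqref{packup} yields $\dim_PE(\mu,d,d')\le\max_{[d,d']}T^*$. Letting $q\downarrow0$ and taking a countable union over $d$, we also get
\begin{equation}\label{finite}
\dim_H\{\dl<\infty\}\le t_0 .
\end{equation}

\subsection{Lower bounds for the dimensions}
For $\alpha\in\DD$ choose $\rho(\alpha)\in\II$ that realizes the maximum in Lemma~\ref{dual}. Its exponent $\chi(\alpha)$ is at least $\gamma/(1+\alpha)$, and is bounded above independently of $\alpha$.

Define times $n_k$ as follows, with $N(\cdot)$ as in Proposition~\ref{bridges}. Put $n_0=0$ and $n_1=\max(4,N(1/4))$. For $k\ge1$, let $j_k$ be the largest integer $j\ge2$ with $\max(j^2,N(j^{-2}))\le n_k$, and put $n_{k+1}=\lceil(1+1/j_k)n_k\rceil$. Then $j_k\to\infty$, $n_{k+1}/n_k\to1$ and $n_{k+1}-n_k\to\infty$. Proposition~\ref{bridges} applies to $(n_k,n_{k+1})$ with tolerance $j_k^{-2}$, and the error $j_k^{-2}n_{k+1}$ is $o(n_{k+1}-n_k)$. It applies to $(0,n_1)$ with tolerance $1/4$.

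For a sequence $(\alpha_i)_{i\ge0}$ in $\DD$, put $\ell_i=(n_{i+1}-n_i)\chi(\alpha_i)$ and
$$
a_k=\sum_{i<k}\ell_i,\qquad b_k=\sum_{i<k}\ell_i\alpha_i,\qquad c_k=\sum_{i<k}\ell_iT^*(\alpha_i).
$$

\begin{proposition}\label{moran}
There are numbers $\Delta_k\ge n_{k+1}-n_k$, with $\Delta_k=o(n_k)$ and independent of $(\alpha_i)$, for which the following holds. If $\Delta_k=o(a_k)$, then there are a compact set $K\subset X_\omega$ and a probability measure $\eta$ on $K$ such that, for all $x\in K$ and $k\ge1$,
\begin{align}
\mu(B(x,r))\le e^{-b_k+\Delta_k}\ \text{ and }\ \eta(B(x,r))\le e^{-c_k+\Delta_k}&\qquad\text{if }R\ge a_k+\Delta_k,\label{in}\\
\mu(B(x,r))\ge e^{-b_k-\Delta_k}&\qquad\text{if }R\le a_k-\Delta_k.\label{out}
\end{align}
Moreover
$$
K\subset E\Big(\mu,\liminf\frac{b_k}{a_k},\limsup\frac{b_k}{a_k}\Big),\qquad \dim_HK\ge\liminf\frac{c_k}{a_k},\qquad\dim_PK\ge\limsup\frac{c_k}{a_k}.
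$$
\end{proposition}

\begin{proof}
Take the set of $(n_k,n_{k+1})$-bridges given by Proposition~\ref{bridges} for $\rho(\alpha_k)$. Remove the two words whose intervals are leftmost and rightmost, and call the remaining set $W_k$. It is nonempty and keeps at least a third of the words.

Let $v=w_0\cdots w_{k-1}$ with $w_i\in W_i$. Adding the errors and using Proposition~\ref{gibbs}, we get
$$
|(g^v_\omega)'|=e^{-a_k+o(n_k)}\text{ on }[0,1],\qquad\widetilde\mu[v]=e^{-b_k+o(n_k)},\qquad\prod_{i<k}\#W_i\ge e^{c_k-o(n_k)} .
$$
By (E1), every interval $U^w_{\sigma^{n_k}\omega}$ with $w$ of length $n_{k+1}-n_k$ has length at least $e^{-o(n_k)}$. For $w\in W_k$, a removed interval lies on each side of $U^w_{\sigma^{n_k}\omega}$. Hence $U^{vw}_\omega$ is at distance at least $e^{-a_k-o(n_k)}$ from the endpoints of $U^v_\omega$. All these errors are uniform in $(\alpha_i)$. Choose $\Delta_k=o(n_k)$ larger than each of them and than $n_{k+1}-n_k$.

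If $\Delta_k=o(a_k)$, the intervals $U^v_\omega$ shrink to points. So $\prod_kW_k$ projects onto a compact set $K\subset X_\omega$. Let $\eta$ be the image of the product of the uniform measures. Let $x\in K$ have prefix $v$ as above. If $R\ge a_k+\Delta_k$, then $B(x,r)$ lies in the interior of $U^v_\omega$, which meets no other interval of the same generation. This gives \eqref{in}. If $R\le a_k-\Delta_k$, then $U^v_\omega\subset B(x,r)$, which gives \eqref{out}.

We have $a_{k+1}-a_k=O(\Delta_k)$, so $a_{k+1}\sim a_k$. Let $k(r)$ be the largest $k$ with $a_k+\Delta_k\le R$, and $k'(r)$ the smallest $k$ with $a_k-\Delta_k\ge R$. Then $a_{k(r)}\sim R\sim a_{k'(r)}$. By \eqref{in} and \eqref{out},
$$
\liminf\frac{b_k}{a_k}\le\dl(\mu,x)\le\du(\mu,x)\le\limsup\frac{b_k}{a_k}.
$$
The radii given by $R=a_k-\Delta_k$ and $R=a_k+\Delta_k$ show that the outer inequalities are equalities. In the same way, $\dl(\eta,x)\ge\liminf c_k/a_k$ and $\du(\eta,x)\ge\limsup c_k/a_k$ on $K$. The mass distribution principle gives the two dimension bounds.
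\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\alpha_i=d\in\DD$ for all $i$. Then $K\subset E(\mu,d)$ and $\dim_HK\ge T^*(d)$. Uniformly on $K$ we have $\mu(B(x,r))=r^{d+o(1)}$ and $\eta(B(x,2r))\le r^{T^*(d)-o(1)}$. So a maximal $r$-packing of $K$ has at least $r^{-T^*(d)+o(1)}$ balls, and $\overline\tau_\mu(q)\le qd-T^*(d)$ for every $q$. Taking the infimum over $d$ gives $\overline\tau_\mu\le T$ on $\R$. Together with Proposition~\ref{lower}, this proves (1). Since $\tau_\mu(0)\le T(0)=T(0+)$, the value at $0$ does not affect the Legendre transform. Thus $\tau_\mu^*=T^*$, and (2) follows.

The ratios $b_k/a_k$ and $c_k/a_k$ are weighted averages of the $\alpha_i$ and of the $T^*(\alpha_i)$. Given $\beta_1,\beta_2,\dots$ in $\DD$, build $(\alpha_i)$ in stages. During stage $j$ take $\alpha_i=\beta_j$. End the stage at an index $k$ so large that the two averages are within $1/j$ of $\beta_j$ and $T^*(\beta_j)$, and that
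$$
\big(1+\max(\beta_1,\dots,\beta_{j+1})\big)\Delta_i\le n_i/j\qquad\text{for all }i\ge k .
$$
The last condition ensures $\Delta_k=o(a_k)$, because $\chi(\alpha)\ge\gamma/(1+\alpha)$.

The choice $(\beta_j)=(d,d',d,d',\dots)$ gives $K\subset E(\mu,d,d')$ with $\dim_HK\ge\min\{T^*(d),T^*(d')\}$. Let $d''$ maximize $T^*$ on $[d,d']$. Repeating $(d,d',d'')$ gives $K\subset E(\mu,d,d')$ with $\dim_PK\ge T^*(d'')$. With the upper bounds already obtained, this proves (3). Part (4) follows from (2), (3) and \eqref{packup}.

Suppose the system is not hyperbolic, and let $d\in\DD$. The choice $(d,d+1,d,d+2,\dots)$ gives $\dim_HE(\mu,d,\infty)\ge T^*(d)$, since $T^*$ is nondecreasing. The reverse inequality holds because $E(\mu,d,\infty)\subset\underline E(\mu,d)$. The choice $(d+1,d+2,\dots)$ gives $\dim_HE(\mu,\infty)\ge t_0$. By \eqref{finite}, it follows that $\dim_HE(\mu,\infty)=\dim_HX_\omega$. This proves (5).
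\end{proof}

\subsection{Proof of Theorem~\ref{gauge}}
If $\underline\zeta>s_H$ or $\underline\zeta>s_P$, the corresponding measure vanishes by comparison with a power of $r$. Suppose $\overline\zeta>s>s_P$. Then $E$ is a countable union of sets of upper box dimension less than $s$. Covering them at scales where $\zeta(r)\le r^s$ gives $\mathcal H^\zeta(E)=0$.

For the infinite cases let $s=s_H$ or $s=s_P$, respectively. Since $s<t_0$, there is $d_*\in\DD$ with $\lambda:=T^*(d_*)-s>0$. We only use sequences $(\alpha_i)$ in the convex hull of $d$, $d'$ and $d_*$. For these, $\chi(\alpha_i)\ge\chi_0$ for some constant $\chi_0>0$. With $k=k(r)$ we have $\chi_0n_k\le a_k\le R\le a_k+O(\Delta_k+\Delta_{k+1})$. So \eqref{in} gives
\begin{equation}\label{eta}
\eta(B(x,r))\le r^{c_k/a_k-\eps_k}\qquad(x\in K,\ k=k(r)),
\end{equation}
where $\eps_k\to0$ does not depend on $(\alpha_i)$.

\medskip\noindent{\bf Hausdorff measure.}
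Assume $\overline\zeta\le s=s_H$. There are $\eps'_k\to0$ such that $\zeta(r)\ge r^{s+\eps'_k}$ for all $r\le e^{-\chi_0n_k}$, when $k$ is large. Choose a nonincreasing sequence $\theta_k\to0$ in $(0,1]$ with $\lambda\theta_k\ge\eps_k+\eps'_k+n_k^{-1/2}$ for large $k$. Choose indices $k_j$ with $n_{k_{j+1}}/n_{k_j}\to\infty$, and let $\beta_i$ equal $d$ and $d'$ alternately on the blocks $k_j\le i<k_{j+1}$. Put
$$
\alpha_i=(1-\theta_i)\beta_i+\theta_id_* .
$$
The weights $\ell_i$ are comparable to $n_{i+1}-n_i$, so $b_k/a_k$ has lower limit $d$ and upper limit $d'$. Thus $K\subset E$. By concavity $T^*(\alpha_i)\ge s+\lambda\theta_i$, and hence $c_k/a_k\ge s+\lambda\theta_k$. Now \eqref{eta} gives, for small $r$,
$$
\eta(B(x,r))\le r^{s+\eps'_k}\,e^{-\chi_0\sqrt{n_k}}\le\zeta(r)\,e^{-\chi_0\sqrt{n_k}} .
$$
So $\eta$ has no atoms and $\eta(B(x,r))/\zeta(r)\to0$ uniformly on $K$. The mass distribution principle yields $\mathcal H^\zeta(E)=\infty$.

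\medskip\noindent{\bf Packing measure.}
Assume $\underline\zeta\le s=s_P$, and let $d''\in[d,d']$ satisfy $T^*(d'')=s$. Put $d_j=(1-1/j)d''+d_*/j$, so that $T^*(d_j)\ge s+3\delta_j$ with $\delta_j=\lambda/(3j)$.

We build $(\alpha_i)$ in rounds. In round $j$, use the value $d$ until $b_k/a_k$ is within $1/j$ of $d$. Do the same with $d'$. Then use $d_j$. If this value were kept forever, \eqref{eta} would give $\eta(B(x,r))\le r^{s+2\delta_j}$ for all small $r$. Choose such a radius $r_j$ with $\zeta(r_j)\ge r_j^{s+\delta_j}$ and $r_j^{\delta_j}\le1/j$, and end the round after the index $k(r_j)$. The bound \eqref{in} at that index does not depend on the later terms. We obtain $K\subset E$, $r_j\to0$ and
$$
\eta(B(x,r_j))\le\zeta(r_j)/j\qquad(x\in K).
$$

Let $K'\subset K$ have outer measure $\eta(K')>0$. Take a maximal family of disjoint closed balls of diameter $r_j$ centered in $K'$. The doubled balls cover $K'$, so the family has at least $j\,\eta(K')/\zeta(r_j)$ members. Hence the $\zeta$-packing premeasure of $K'$ is infinite. Every countable cover of $K$ by subsets contains such a set $K'$. Therefore $\mathcal P^\zeta(E)=\infty$.\qed

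\end{document}
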